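\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Rev}{\operatorname{Rev}}
\newcommand{\VCG}{\operatorname{VCG}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\Feas}{\mathcal{I}}
\newcommand{\LR}{\mathcal{L}}
\newcommand{\Cdet}{C^{\mathrm{det}}}
\newcommand{\mech}[1]{\begin{center}\fbox{\begin{minipage}{0.93\textwidth}#1\end{minipage}}\end{center}}

\title{Sharp Bulow--Klemperer Bounds for Multi-Dimensional Bidders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
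The competition complexity $C(n,m)$ is the number of extra bidders that the VCG mechanism needs in order to earn as much as the optimal Bayesian mechanism for $n$ additive bidders and $m$ independent, regular items. Eden et al.\ proved that $C(n,m)\le n+2m-2$, and later work determined $C(n,m)$ up to constant factors.

We determine it up to rounding and an additive $o(n)$ when there are many items. As $m/n\to\infty$,
\[
n+C(n,m)=\Big\lceil n\big(\ln m-\ln\ln\ln(m/n)-H_{n-1}-\gamma+o(1)\big)\Big\rceil ,
\]
where $H_k$ is the $k$th harmonic number and $\gamma$ is Euler's constant. For fixed $n$ and large $m$ this gives the answer to within one bidder. For all $n$ and $m$ we prove $C(n,m)\le 1+\lceil\sqrt{\pi(n+1)(m-1)/6}\,\rceil$. This lowers the constant in the best known bound $9\sqrt{nm}$ to $0.724$, and we show that it cannot go below $0.54$. The lower bound holds under every downward-closed constraint, which settles the unit-demand case at $\Theta(m+\sqrt{nm})$. Finally, for $n\ge m\ge2$, we show that $\Omega(\sqrt{nm})$ extra additive bidders are needed even to match deterministic dominant-strategy auctions.
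\end{abstract}

\section{Introduction}

A seller who wants more revenue can learn the bidders' distribution and tailor an auction to it, or she can keep a standard auction and find more bidders. Bulow and Klemperer \cite{BK96} compared these options for one regular item: a single extra bidder in a second-price auction is worth at least as much as the optimal auction. With several items the optimal auction is randomized and has no known general description, so the comparison is both more useful and harder to make.

\paragraph{Competition complexity.}
Eden, Feldman, Friedler, Talgam-Cohen and Weinberg \cite{EFFTW17} made this comparison for $n$ additive bidders and $m$ independent, regular items. They showed that the number $C(n,m)$ of extra bidders needed by VCG is at most $n+2m-2$, and that $C(1,m)=\Omega(\log m)$. Beyhaghi and Weinberg \cite{BW19} improved the upper bound to $n(2+\ln(1+m/n))$ and, for $n\ge m$, to $9\sqrt{nm}$. These bounds are tight up to constant factors, by Feldman, Friedler and Rubinstein \cite{FFR18} and by Derakhshan, Ryu, Weinberg and Xue \cite{DRWX24} respectively.

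The purpose of a Bulow--Klemperer theorem is to avoid losing constant factors, and its answer is a number of people to recruit. It is therefore natural to ask for the number itself. We find it when items far outnumber bidders, and we find it within a factor of $1.35$ when bidders far outnumber items.

\subsection{Our Results and Techniques}

Write $C^{\Feas}$ for the competition complexity of bidders who are additive subject to a downward-closed constraint $\Feas$. Write $\Cdet$ for that of additive bidders when the benchmark is the best deterministic, dominant-strategy incentive compatible (DSIC) auction. Let
\[
B(n,m)=\ln m-\ln\ln\ln(m/n)-H_{n-1}-\gamma \qquad (H_0=0).
\]

\medskip\noindent\textbf{Theorem.} \emph{For $m$ independent, regular items the following hold.}
\begin{itemize}
\item \emph{As $m/n\to\infty$, $n+C(n,m)=\lceil n(B(n,m)+o(1))\rceil$, and the same holds for $\Cdet$} (Theorem~\ref{thm:main}).
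\item \emph{For all $n,m\ge1$, $C(n,m)\le 1+\big\lceil\sqrt{\pi(n+1)(m-1)/6}\,\big\rceil$} (Theorem~\ref{thm:all}).
\item \emph{If $m\ge2$ and $n/m$ is large enough, then $C(n,m)$ and every $C^{\Feas}(n,m)$ lie between $0.54\sqrt{n(m-1)}$ and $0.724\sqrt{n(m-1)}$} (Theorem~\ref{thm:dc}).
\item \emph{If $m\ge2$ and $n/m$ is large enough, then $\Cdet(n,m)\ge\sqrt{nm}/200$} (Theorem~\ref{thm:det}).
\end{itemize}

For a single bidder, the first item reads
\[
C(1,m)=\lceil \ln m-\ln\ln\ln m-\gamma-1+o(1)\rceil .
\]
For $m=1$, the second item is the original Bulow--Klemperer theorem. The third item answers a question of \cite{EFFTW17} for unit-demand bidders: a dependence on $n$ is necessary, and the competition complexity is $\Theta(m+\sqrt{nm})$. The fourth shows that $\Cdet=\Theta(C)$ for all $n$ and all $m\ge2$. We do not determine the exact constant when $m=O(n)$.

\paragraph{Our techniques.}
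The earlier upper bounds all start from the benchmark of \cite{EFFTW17}, a dual solution in the framework of Cai, Devanur and Weinberg \cite{CDW16}. It uses only misreports that slightly lower a bidder's best item. We replace it, in three steps.

\paragraph{Step One: One inequality per threshold.}
A dual solution that is fixed in quantile space gives a revenue bound that is convex in the revenue curves, whereas VCG revenue is linear in them. It therefore suffices to check one inequality for each truncated equal-revenue curve.

\paragraph{Step Two: Two new flows.}
The first flow moves all of a bidder's quantiles at the same speed, and gives the bound for all $n$ and $m$. The second uses large misreports: a bidder takes her roughly $\ln\ln(m/n)$ best items and reports much lower, random values for them. The resulting type is unusual only in having no very good item, which happens with probability about $1/\ln(m/n)$. This is just frequent enough to carry all the information rent of those items, and it is the source of the triple logarithm.

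\paragraph{Step Three: Auctions that approach the bounds.}
With many items, second-price auctions with an entry fee match our upper bound. With many bidders, we rank bidders by the sum of their two largest values. For the DSIC bound we add a steep drop to the value distribution. The drop lets the seller discount pairs of items without attracting bidders who want only one of the two.

\subsection{Related Work}

\paragraph{Other Bulow--Klemperer results.}
Roughgarden, Talgam-Cohen and Yan \cite{RTY12} showed that $m$ extra unit-demand bidders suffice against deterministic DSIC auctions. Our results show that no bound independent of $n$ holds if the benchmark is Bayesian, or if the bidders are additive. The auction behind the $\Omega(\sqrt{nm})$ bound of \cite{DRWX24} is not DSIC. To our knowledge, the best lower bounds against DSIC auctions grew only logarithmically in $n$ \cite{BW19,DRWX24}. Recent work treats stronger distributional assumptions \cite{BCFLW25}, identical units \cite{BFL26}, and grand-bundle auctions against a one-bidder benchmark \cite{Hua26}. Yin \cite{Yin26} compares Bayesian and DSIC revenue for uniform values.

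\paragraph{Related techniques.}
Working in quantile space is an idea of \cite{EFFTW17}. Step One follows the stochastic-dominance reduction of \cite{BW19} and its formulation through truncated equal-revenue curves in \cite{DRWX24}. We need it only for a fixed dual solution, and we prove that version directly. Incentive constraints beyond the standard flow were used in \cite{DRWX24} to bound the revenue of equal-revenue items. Our entry-fee auction is a version of Yao's \cite{Yao15}, and equal-revenue items were used for lower bounds in \cite{EFFTW17,FFR18}. The gain from bundling two such items is due to Hart and Nisan \cite{HN17}. The idea of selling an otherwise unsold item to a bidder with a high value for another item comes from \cite{DRWX24}.

\subsection{Organization}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:rent} carries out Step One. Section~\ref{sec:all} proves the bound for all $n$ and $m$, and Section~\ref{sec:main} proves the main result. Section~\ref{sec:gen} treats many bidders, constraints and DSIC auctions. Section~\ref{sec:open} lists what remains open.

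\section{Preliminaries}\label{sec:prelim}

Bidder $i$ draws a vector of quantiles $\q^i$ uniformly from $(0,1]^m$ and values item $j$ at $v_j(q^i_j)$. Each $v_j$ is nonnegative, nonincreasing, and continuous at $1$, so a \emph{small} quantile means a \emph{high} value. Item $j$ is \emph{regular} if its revenue curve $q\,v_j(q)$ is concave. This includes every density with a monotone virtual value, and it allows an atom at the top of the support. Bidders are additive unless we say otherwise. Under a downward-closed constraint $\Feas$, the value of a set is the largest total value of a subset that lies in $\Feas$. We assume that $\Feas$ contains all singletons.

\paragraph{Auction Design.}
For a fixed bidder, let $\pi(\q)\in[0,1]^m$, $p(\q)$ and $u(\q)=\pi(\q)\cdot v(\q)-p(\q)$ be her interim allocation, payment and utility. Bayesian individual rationality (BIR) means $u\ge0$. Bayesian incentive compatibility (BIC) means
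\begin{equation}\label{eq:bic}
u(\q)\ge u(\q')+\pi(\q')\cdot\big(v(\q)-v(\q')\big)\qquad\text{for all }\q,\q'.
\end{equation}
In particular $u$ is nonincreasing in each quantile. If the $v_j$ are absolutely continuous, then \eqref{eq:bic} gives the usual envelope formula along any segment $\q(s)$, $0\le s\le S$, on which no coordinate decreases:
\begin{equation}\label{eq:env}
u(\q(0))-u(\q(S))=\int_0^S\sum_j\pi_j(\q(s))\,\Big|\frac{d}{ds}v_j(q_j(s))\Big|\,ds .
\end{equation}

\paragraph{Competition Complexity.}
Let $\Rev_n$ be the supremum of the revenue of BIC and BIR mechanisms with $n$ bidders, and let $\VCG_N$ be the revenue of VCG with $N$ bidders. For additive bidders VCG runs a second-price auction on each item.

\begin{definition}
$C(n,m)$ is the least integer $c\ge0$ such that $\VCG_{n+c}\ge\Rev_n$ for all regular $v_1,\dots,v_m$. The quantity $C^{\Feas}(n,m)$ is defined in the same way for bidders constrained by $\Feas$. For $\Cdet(n,m)$, the bidders are additive and the benchmark ranges only over deterministic, DSIC, ex post individually rational auctions. Thus $\Cdet\le C$.
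\end{definition}

\paragraph{Equal-Revenue Curves.}
For $0<t<1$ let $x_t(q)=\min\{1,t/q\}$. The second smallest of $N\ge2$ uniform quantiles, $q_{(2)}$, has density $N(N-1)q(1-q)^{N-2}$. Hence
\begin{equation}\label{eq:spa}
\E[x_t(q_{(2)})]=1-(1-t)^N,\qquad \E[1/q_{(2)}]=N .
\end{equation}
We write $q_{\min}=\min_jq_j$ and $a\vee b=\max\{a,b\}$. We also use two standard facts:
\begin{equation}\label{eq:facts}
\int_0^1\frac{1-(1-s)^{k}}{s}\,ds=H_k,\qquad
0\le\int_y^\infty \frac{e^{-s}}{s}\,ds-\Big(\ln\frac1y-\gamma\Big)\le y\quad(y>0).
\end{equation}

\section{Revenue Bounds in Quantile Space}\label{sec:rent}

Revenue is welfare minus utility, so an upper bound on revenue is a lower bound on the bidders' rents.

\begin{definition}
A \emph{rent bound} is a family of operators
\[
D_jx(\q)=a_j(\q)\,|x'(q_j)|+\int_0^1b_j(\q,r)\,|x'(r)|\,dr\qquad(j\in[m]),
\]
where $a_j,b_j\ge0$ do not depend on the value distributions, with the following property. For all bounded regular $v_1,\dots,v_m$, every bidder in every BIC and BIR mechanism satisfies $\E[u]\ge\sum_j\E[\pi_j\,D_jv_j]$. We put $\Phi_{j,t}(\q)=x_t(q_j)-D_jx_t(\q)$.
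\end{definition}

\begin{lemma}[Reduction]\label{lem:red}
Let $N\ge2$. Suppose that some rent bound satisfies
\begin{equation}\label{eq:cond}
\E\big[\max\{t,\Phi_{j,t}(\q^1),\dots,\Phi_{j,t}(\q^n)\}\big]\le1-(1-t)^N
\end{equation}
for all $j\in[m]$ and $t\in(0,1)$. Then $\VCG_N\ge\Rev_n$ for all regular items.
\end{lemma}

\begin{proof}
Assume that the values are bounded; Appendix~\ref{app:trunc} removes this assumption. Each item is sold at most once, so the rent bound gives
\[
\Rev_n\le\sum_j\E\Big[\max_i\big(v_j(q^i_j)-D_jv_j(\q^i)\big)^+\Big].
\]
The revenue curve $R_j(q)=qv_j(q)$ is concave and continuous, with $R_j(0)=0$. With the nonnegative measure $\nu_j=-R_j''$ on $(0,1)$, we therefore have $R_j(q)=qR_j(1)+\int(\min\{q,t\}-qt)\,\nu_j(dt)$. Equivalently,
\[
v_j=v_j(1)+\int(x_t-t)\,\nu_j(dt).
\]
In particular $v_j$ is absolutely continuous. By Tonelli's theorem, $v_j-D_jv_j=v_j(1)+\int(\Phi_{j,t}-t)\,\nu_j(dt)$ almost everywhere. The term of item $j$ is thus at most
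\[
v_j(1)+\int\Big(\E\big[\max\{t,\Phi_{j,t}(\q^1),\dots,\Phi_{j,t}(\q^n)\}\big]-t\Big)\nu_j(dt).
\]
By \eqref{eq:cond} and \eqref{eq:spa}, this is at most $v_j(1)+\int(\E[x_t(q_{(2)})]-t)\,\nu_j(dt)=\E[v_j(q_{(2)})]$. The last quantity is the VCG revenue from item $j$.
\end{proof}

\section{Warm-up: A Bound for All $n$ and $m$}\label{sec:all}

\begin{theorem}\label{thm:all}
For all $n,m\ge1$, $C(n,m)\le1+\big\lceil\sqrt{\pi(n+1)(m-1)/6}\,\big\rceil$.
\end{theorem}

The flow for this theorem runs parallel to the diagonal of the quantile cube.

\begin{lemma}\label{lem:diag}
The operators $D_jx(\q)=q_{\min}\,|x'(q_j)|$ form a rent bound.
\end{lemma}

\begin{proof}
Apply \eqref{eq:env} to $\q+s(1,\dots,1)$ for $0\le s\le1-\max_jq_j$, and use $u\ge0$ at the endpoint. Integrate over $\q$ and substitute $\q'=\q+s(1,\dots,1)$. For a given $\q'$, the variable $s$ ranges over $[0,q'_{\min}]$, which gives the weight $q'_{\min}$.
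\end{proof}

We also need a calculus inequality, proved in Appendix~\ref{app:claims}.

\begin{claim}\label{clm:calc}
For $t,z\in(0,1)$ and $\ell=-\ln(1-t)$,
\[
\frac1{1-t}\int_t^1\Big(q-\frac{zq^2}{t}\Big)^+dq\le\frac{\ell^2}{6}\Big(\frac1{z^2}-1\Big).
\]
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Fix $j$ and $t$, and let $c=\sqrt{\pi(n+1)(m-1)/6}$. For the rent bound of Lemma~\ref{lem:diag}, $\Phi_{j,t}=1$ if $q_j<t$, and $\Phi_{j,t}=t(q_j-q_{\min})/q_j^2\in[0,1)$ if $q_j>t$. Let $Y=\max_i\Phi_{j,t}(\q^i)$. We show that
\begin{equation}\label{eq:goal}
\E[\,1-Y\mid q^i_j>t\text{ for all }i\,]\ge(1-t)^c .
\end{equation}
This implies $\E[1-Y]\ge(1-t)^{n+c}$. Since $1-\max\{t,Y\}\ge(1-t)(1-Y)$, condition \eqref{eq:cond} then holds for $N=n+\lceil c\rceil+1$.

If $m=1$, then $Y=0$ on the event in \eqref{eq:goal} and we are done. Let $m\ge2$. For $q_j>t$, we have $\Phi_{j,t}>z$ exactly when some other coordinate is below $q_j-zq_j^2/t$. A union bound and Claim~\ref{clm:calc} give
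\[
\Pr[\Phi_{j,t}>z\mid q_j>t]\le a(z^{-2}-1),\qquad\text{where } a=(m-1)\ell^2/6 .
\]
Let $U$ be the minimum of $n$ uniform variables. The left side of \eqref{eq:goal} is at least
\[
\int_0^1\Big(\big(1-a(z^{-2}-1)\big)^+\Big)^n dz=\int_0^1\Pr[U>a(z^{-2}-1)]\,dz=\E[f(U)],
\]
where $f(y)=1-(1+y/a)^{-1/2}$ is concave. If $\Gamma$ is an independent Gamma variable of shape $n+1$, then $U\Gamma$ is a standard exponential variable. Put $b=\sqrt{(n+1)a}$. Apply Jensen's inequality to $\Gamma$, and then substitute $y=s^2+2bs$:
\[
\E[f(U)]\ge\E\Big[f\Big(\frac{U\Gamma}{n+1}\Big)\Big]
=\int_0^\infty\Big(1-\frac b{\sqrt{b^2+y}}\Big)e^{-y}dy
=\int_0^\infty 2se^{-s^2}e^{-2bs}\,ds .
\]
The density $2se^{-s^2}$ has mean $\sqrt\pi/2$. By Jensen's inequality again, the last integral is at least $e^{-\sqrt\pi\,b}=e^{-c\ell}=(1-t)^c$.
\end{proof}

\section{Main Result: The Competition Complexity for Many Items}\label{sec:main}

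In this section $\rho=m/n$ tends to infinity, and every $o(1)$ is bounded by a function of $\rho$ alone. Put $L=\ln\rho$, $\Lambda=\ln L$ and $B=B(n,m)$. Since $\ln n\le H_{n-1}\le\ln n+1$, we have $L-\ln\Lambda-2\le B\le L$ for large $\rho$.

\begin{theorem}\label{thm:main}
There is a function $\varepsilon=\varepsilon(\rho)\to0$ such that, for all large $\rho$,
\[
n(B-\varepsilon)\le n+\Cdet(n,m)\le n+C(n,m)\le\lceil n(B+\varepsilon)\rceil .
\]
\end{theorem}

\subsection{The Resampling Flow}

Set
\[
K=\Lambda-\Lambda^{2/3},\qquad\delta=\frac1{Km},\qquad\kappa=\frac Km,\qquad\sigma=\frac{K^2}m,\qquad L'=\ln\frac1{n\sigma}=L-2\ln K .
\]
Let $w(r)=0$ for $r\le\delta$ and $w(r)=e^{-\kappa/r}$ for $\delta<r<\sigma$. Let $g$ be the probability density $1/(sL')$ on $[\sigma,1/n]$, extended by zero. We move a type $\q$ as follows.

\mech{\textbf{Resampling flow}
\begin{enumerate}
\item If the smallest coordinate is below $\delta$, increase it continuously until it reaches $\delta$ or the second smallest coordinate.
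\item Increase every coordinate that is still below $\delta$ to $\delta$.
\item Independently for each coordinate with current value $r<\sigma$, keep it with probability $w(r)$. Otherwise replace it by a fresh draw from $g$.
\end{enumerate}}

If $\q$ is uniform, the final coordinates are independent. Each has density
\[
h(s)=\begin{cases}w(s)&s<\sigma,\\1+\mu g(s)&s\ge\sigma,\end{cases}
\qquad\text{where }\mu=\int_0^\sigma(1-w(r))\,dr .
\]
Since $1-w(r)\le\min\{1,\kappa/r\}$, we have $\mu\le\kappa(1+\ln K)$, and so $\mu/\sigma=o(1)$. Let $\LR_j(\q)=\prod_{k\ne j}h(q_k)$.

\begin{lemma}\label{lem:flow}
The following operators form a rent bound:
\[
D_jx(\q)=\I[q_j=q_{\min}<\delta]\;q_j\,|x'(q_j)|+\LR_j(\q)\,g(q_j)\int_0^\sigma(1-w(r))\big(x(r\vee\delta)-x(q_j)\big)\,dr .
\]
\end{lemma}

\begin{proof}
The operators have the required form, because $x(r\vee\delta)-x(q_j)=\int_{r\vee\delta}^{q_j}|x'|$ when $g(q_j)>0$. The final type has $u\ge0$, so $\E[u]$ is at least the expected decrease of $u$ over the three steps.

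For Step 1 use \eqref{eq:env}. A type with $q_j=q_{\min}<\delta$ is passed by the types that agree with it outside coordinate $j$ and start in $(0,q_j)$. This gives the first term. Step 2 does not increase $u$.

For Step 3 use \eqref{eq:bic}, with the final type as the misreport. Item $j$ contributes only if its coordinate is replaced. The original value $r$ and the replacement $q_j$ then have joint density $(1-w(r))g(q_j)$. Independently, the other final coordinates have density $\LR_j$. This gives the second term.
\end{proof}

\subsection{The Main Lemma}

\begin{lemma}\label{lem:main}
For the rent bound of Lemma~\ref{lem:flow}, uniformly over $j$ and $0<t\le\sigma$,
\[
\E\big[\max\{t,\Phi_{j,t}(\q^1),\dots,\Phi_{j,t}(\q^n)\}\big]\le nt\,(B+o(1)).
\]
\end{lemma}

We first deduce the upper bound. Let $W(t)=\E[x_t(\min_iq^i_j)]$.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
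It suffices to verify \eqref{eq:cond} for the real number $N=n(B+\varepsilon)$, since the right side increases with $N$. For $t\le\sigma$,
\[
1-(1-t)^N\ge Nt(1-Nt)\ge nt\big(B+\varepsilon-O(K^2L^2/\rho)\big),
\]
so Lemma~\ref{lem:main} suffices if $\varepsilon\to0$ slowly enough.

For $t>\sigma$ we use only that the left side of \eqref{eq:cond} is at most $W(t)$. For large $\rho$ we have $N/n\ge L'+2\ge73$. There are two cases.

\emph{Case (1): $nt\le1/100$.} Here $W(t)\le\int_0^1\min\{1,nt/z\}\,dz=y$, where $y=nt(1+\ln\frac1{nt})$. We have $y\le1/2$ and $y^2\le nt$. Therefore
\[
-\ln(1-y)\le y+y^2\le nt\Big(2+\ln\frac1{nt}\Big)\le Nt,
\]
and so $1-W(t)\ge e^{-Nt}\ge(1-t)^N$.

\emph{Case (2): $nt>1/100$.} All $n$ quantiles exceed $t(2-t)$ with probability $(1-t)^{2n}$, and then $1-x_t\ge(1-t)/2$ for all of them. Also $(1-t)^{70n}\le e^{-0.7}<1/2$. Hence $1-W(t)\ge(1-t)^{2n+1}/2\ge(1-t)^{73n}\ge(1-t)^N$.
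\end{proof}

The proof of Lemma~\ref{lem:main} must show that resampling rarely drives $\Phi_{j,t}$ below zero, where the rent would be wasted. This is the role of the next claim, which is proved in Appendix~\ref{app:claims}.

\begin{claim}\label{clm:lr}
If $0\le a\le(1+3\ln K)/L'$, then $\E\big[\LR_j\,\I[a\LR_j\le1]\big]\ge1-O(\Lambda^{-1/3})$.
\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Define
\[
\Delta=\frac1t\int_0^\sigma(1-w(r))\Big(x_t(r\vee\delta)-\frac t\sigma\Big)dr,\qquad a=\frac\Delta{L'} .
\]
Then $0\le\Delta\le\int_0^\sigma dr/(r\vee\delta)=1+3\ln K$. For $q_j>t$ we have $q_j|x_t'(q_j)|=x_t(q_j)$. For $\sigma\le q_j\le1/n$, the second term of $D_jx_t$ is at least $a\LR_j\,x_t(q_j)$. Hence $\Phi_{j,t}\le(1-\theta)\,x_t(q_j)$, where
\[
\theta(\q)=\I[t<q_j=q_{\min}<\delta]+a\LR_j\,\I[a\LR_j\le1]\,\I[\sigma\le q_j\le1/n]\ \in[0,1].
\]

Consider the bidder with the smallest quantile $q_j$ for item $j$. Let $Q$ be the smallest quantile of the other bidders, with $Q=1$ if $n=1$. The maximum in the lemma is at most
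\[
\max\{(1-\theta)x_t(q_j),\,x_t(Q)\}\le x_t(q_j)-\theta\,\big(x_t(q_j)-x_t(Q)\big).
\]
Now sum over the identity of this bidder, and note that $q_j\ge t$ whenever $\theta>0$. The expected maximum is at most
\begin{equation}\label{eq:split}
W(t)-nt\;\E\Big[\theta(\q)\Big(\frac1{q_j}-\psi(q_j)\Big)\Big],\qquad\psi(s)=\E\Big[\min\Big\{\frac1s,\frac1Q\Big\}\Big].
\end{equation}
Here $\q$ is uniform and $Q$ is the minimum of $n-1$ independent uniform variables.

We estimate the terms of \eqref{eq:split}. By \eqref{eq:facts} and $nt\le n\sigma=o(1)$,
\[
\frac{W(t)}{nt}=\frac1t\int_0^1x_t(s)(1-s)^{n-1}ds\le1+\ln\frac1t-H_{n-1}+o(1).
\]
Since $\Pr[1/Q>y]\le n/y$, we have $\psi(s)\le n(1+\ln\frac1{ns})$ for $s\le1/n$. Thus $\int_0^\delta\psi=o(1)$ and $\int_0^{1/n}\psi\le2$.

A coordinate equal to $s$ is the smallest with probability at least $1-ms$. So the first part of $\theta$ contributes at least
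\[
\big(\ln(\delta/t)\big)^+-m\delta-o(1)=\big(\ln(\delta/t)\big)^+-o(1)
\]
to the expectation in \eqref{eq:split}. The factor $\LR_j$ is independent of $q_j$, so by Claim~\ref{clm:lr} the second part contributes at least
\[
a\big(1-O(\Lambda^{-1/3})\big)(L'-2)=\Delta-o(1).
\]

Finally, $1+\ln(1/t)-(\ln(\delta/t))^+=\frac1t\int_0^1x_t(r\vee\delta)\,dr$. Therefore \eqref{eq:split}, divided by $nt$, is at most
\begin{align*}
\frac1t\int_0^1x_t(r\vee\delta)\,dr-\Delta-H_{n-1}+o(1)
&=\ln\frac1\sigma+\frac1t\int_0^\sigma w(r)\,x_t(r\vee\delta)\,dr+\frac\mu\sigma-H_{n-1}+o(1)\\
&\le\ln\frac1\sigma+\int_0^\sigma\frac{e^{-\kappa/r}}r\,dr-H_{n-1}+o(1).
\end{align*}
By \eqref{eq:facts}, the last integral is $\ln(\sigma/\kappa)-\gamma+o(1)$. The total is $\ln(m/K)-\gamma-H_{n-1}+o(1)=B+o(1)$.
\end{proof}

\subsection{The Matching Lower Bound}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
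Take $v_j(q)=1/q$ for every item, so that $\VCG_N\le mN$ by \eqref{eq:spa}. Put
\[
\tau=\frac{\Lambda+\ln\Lambda}{m-1},\qquad b=\ln\frac1\tau-\gamma-H_{n-1}=B+o(1),\qquad f=(m-1)(b-1).
\]
For a given bidder, let $y_j$ be the highest competing bid on item $j$, with $y_j=1$ if $n=1$. Let $Y_j=(v_j-y_j)^+$. If $\sum_jY_j\ge f$, she pays the entry fee $f$ and buys each item with $v_j>y_j$ at price $y_j$. Otherwise she gets and pays nothing. This auction is feasible, deterministic, DSIC and ex post individually rational.

The pairs $(v_j,y_j)$ are independent across items. We have $\Pr[Y_j>s\mid y_j]=1/(y_j+s)$, and $\E[\ln y_j]=H_{n-1}$ by \eqref{eq:facts}. Using \eqref{eq:facts} once more,
\[
1-\E[e^{-\tau Y_j}]=\tau\,\E\Big[\int_0^\infty\frac{e^{-\tau s}}{y_j+s}\,ds\Big]\ge\tau\,\E\Big[\ln\frac1{\tau y_j}-\gamma\Big]=\tau b .
\]
By Markov's inequality, for each $j$,
\[
\Pr\Big[\sum_{k\ne j}Y_k<f\Big]\le e^{\tau f-(m-1)\tau b}=\frac1{L\Lambda}.
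\]
This event is independent of item $j$, and $\E[y_j\,\I[v_j>y_j]]=1$. The revenue is therefore at least
\[
n(f+m)\Big(1-\frac1{L\Lambda}\Big)\ge n(m-1)\,b\,\Big(1-\frac1{L\Lambda}\Big)=nm\,(B-o(1)).
\]
VCG needs $N\ge n(B-o(1))$ bidders to match it.
\end{proof}

\section{Generalizations: Many Bidders, Constraints and Dominant Strategies}\label{sec:gen}

In this section $m\ge2$ and $n/m\to\infty$. Every $o(1)$ is uniform in $m$.

\subsection{Downward-Closed Constraints}

For $0<z\le1$ define
\[
M(z)=\frac{1-z}{z(1+z)}+\frac{2\ln(1/z)}{(1+z)^2},\qquad
G=\frac1{16}\int_0^1\Big(M(z)+\frac1z\Big)e^{-M(z)/8}\,dz,
\]
and let $\beta=-\sqrt8\,\ln(1-G)$. Numerical integration gives $G>0.174$, and hence $\beta>0.54$. This is the only numerical integration in the paper. For comparison, $\sqrt{\pi/6}=0.7236\ldots$

\begin{theorem}\label{thm:dc}
Uniformly over downward-closed constraints $\Feas$, including the additive case $\Feas=2^{[m]}$,
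\[
\beta-o(1)\le\frac{C^{\Feas}(n,m)}{\sqrt{n(m-1)}}\le\sqrt{\pi/6}+o(1).
\]
\end{theorem}

Eden et al.\ \cite[Theorem 5.1]{EFFTW17} proved that $C^{\Feas}(n,m)\le C(n,m)+m-1$ for every such $\Feas$. The upper bound follows from this and Theorem~\ref{thm:all}. The lower bound rests on two lemmas.

\begin{lemma}\label{lem:vcg}
Under any downward-closed constraint, the VCG revenue is at most the sum over items of the second-highest value.
\end{lemma}

\begin{proof}
Let bidder $i$ receive $S\in\Feas$. Let $V$ and $V_{-i}$ be the optimal welfare with and without her, and let $y_j$ be the highest value of another bidder for item $j$. Start from an optimal allocation without $i$, and give her the items $j\in S$ with $v_{ij}\ge y_j$. This shows that $V\ge V_{-i}+\sum_{j\in S}(v_{ij}-y_j)^+$. Her payment $V_{-i}-V+\sum_{j\in S}v_{ij}$ is therefore at most $\sum_{j\in S}\min\{v_{ij},y_j\}$. Each term is at most the second-highest value for $j$.
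\end{proof}

\begin{lemma}\label{lem:pairs}
Let $t=1/\sqrt{8n(m-1)}$ and $v_j=x_t$ for all $j$. There is a BIC and BIR mechanism that gives each bidder at most one item and earns at least $m\big(1-(1-t)^n(1-G+o(1))\big)$.
\end{lemma}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:dc}]
The mechanism of Lemma~\ref{lem:pairs} is valid under every $\Feas$. By Lemma~\ref{lem:vcg} and \eqref{eq:spa}, VCG with $n+c$ bidders earns at most $m(1-(1-t)^{n+c})$. To match the mechanism it needs $(1-t)^c\le1-G+o(1)$, that is, $c\ge(\beta-o(1))\sqrt{n(m-1)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pairs}]
Note that $nt\to\infty$ and $mt\to0$. Fix a small $\eta>0$, which we let tend to $0$ at the end. On $[\eta,1]$ each value has law $t\omega$, where $\omega$ has density $x^{-2}$ on $(0,1)$ and a unit atom at $1$. Partial fractions give
\begin{equation}\label{eq:mass}
\omega^2\{x+y\ge1+z,\ y<1\}=\int_z^1\frac{dy}{y^2(1+z-y)}=M(z),\qquad
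\omega^2\{x+y\ge1+z\}=M(z)+\frac1z ,
\end{equation}
where $\omega^2$ is the product measure. In particular $M$ is decreasing. Let $f(z)=0$ for $z<\eta$, and $f(z)=\int_\eta^ze^{-M(y)/8}dy$ for $z\ge\eta$. This function is convex, and its right derivative $f'$ is at most $1$. Let $\alpha=(1-\eta)(1-t)^n$.

Call the value $1$ \emph{top}. A bidder's \emph{favorites} are her two most valuable items, with ties broken toward lower indices. Her \emph{score} $z$ is the sum of their values minus $1$. She is a \emph{candidate} for $j$ if $j$ is a favorite, $v_j<1$ and $z\ge\eta$.

\mech{\textbf{Top-two auction}
\begin{enumerate}
\item In index order, give each item to a uniformly random bidder among those who have top value for it and hold no item yet, if there is one.
\item For each item $j$ for which nobody has top value, consider the candidate with the highest score. She \emph{qualifies} if she received nothing in Step 1 and another bidder has top value for her other favorite. Give her $j$ with a probability, depending on her type, that makes her interim probability of receiving $j$ exactly $\alpha f'(z)$.
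\item Charge each bidder $\pi(v)\cdot v-\alpha f(z)$, where $\pi$ is the interim allocation.
\end{enumerate}}

A bidder qualifies for at most one item, because her other favorite is not offered in Step 2. So nobody receives two items.

\emph{Step 2 is well defined.} Fix a candidate for $j$ with score $z$ and other favorite $k$. Let $\mathcal E$ be the event that no other bidder has top value for $j$ or is a candidate for $j$ with score at least $z$. By \eqref{eq:mass} and $(m-1)t^2=1/(8n)$, uniformly in $z\ge\eta$,
\[
\Pr[\mathcal E]\ge\Big(1-t-\frac{M(z)}{8n}\Big)^{n-1}\ge(1-o(1))(1-t)^nf'(z).
\]
Given $\mathcal E$, the other bidders are still independent. Each has top value for $k$ and all other values below $\eta$ with probability at least $t(1-mt/\eta)$. The number $X$ of such bidders therefore tends to infinity in probability, and they hold nothing when $k$ is reached in Step 1. Our candidate can have top value only for $k$. She fails to qualify only if $X=0$ or she wins $k$, which has conditional probability at most $\E[1/(X+1)\mid\mathcal E]=o(1)$. So she qualifies with probability at least $\alpha f'(z)$, as required.

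\emph{Incentives.} Suppose that $j$ is a favorite with top value. With probability $(1-t)^{n-1}$ nobody else has top value for $j$. The bidder then receives $j$ unless she has already won her other favorite. By the same estimate, this has conditional probability $o(1)$. Hence $\pi_j(v)\ge\alpha\ge\alpha f'(z)$.

It follows that, for a type $v$ with favorites $j$ and $k$, the vector $\pi(v)-\alpha f'(z)(e_j+e_k)$ is nonnegative and supported on the top values of $v$. On those coordinates every other type $v'$ has $v'\le v$. With $u=\alpha f(z)\ge0$, convexity gives
\[
u(v')\ge\alpha f(v'_j+v'_k-1)\ge u(v)+\alpha f'(z)(v'_j-v_j+v'_k-v_k)\ge u(v)+\pi(v)\cdot(v'-v).
\]
So the mechanism is BIC and BIR.

\emph{Revenue.} When an item is reached in Step 1, at least $n-m$ bidders hold nothing, and their values for it have not yet been examined. Step 1 thus creates expected welfare at least $m(1-(1-t)^{n-m})$, and $(1-t)^{-m}=1+o(1)$.

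It remains to add the welfare of Step 2 and subtract the utilities. Only types with two values at least $\eta$ contribute. Types with three such values have probability $o(m^2t^2)$. The net contribution is therefore $n\alpha\binom m2t^2(J+o(1))=m\alpha(J+o(1))/16$, where, with $z=x+y-1$,
\[
J=\int\Big[\big(x\,\I[x<1]+y\,\I[y<1]\big)f'(z)-f(z)\Big]\,d\omega(x)\,d\omega(y).
\]
For fixed $y$, integration by parts gives $\int_0^1xf'(x+y-1)\,x^{-2}dx=\int f(x+y-1)\,d\omega(x)$. By symmetry and \eqref{eq:mass},
\[
J=\int f(z)\,d\omega(x)\,d\omega(y)=\int_\eta^1e^{-M(z)/8}\Big(M(z)+\frac1z\Big)dz .
\]
As $\eta\to0$ we have $(1-\eta)J/16\to G$, which proves the lemma.
\end{proof}

\subsection{Deterministic Dominant-Strategy Auctions}

\begin{theorem}\label{thm:det}
$\Cdet(n,m)\ge(1/128-o(1))\sqrt{nm}$.
\end{theorem}

\begin{proof}
Put $r=\sqrt{n/m}$, $\theta=1/(2\sqrt{nm})$, $T=n^2/m$ and $A=10T$. Then $T\theta=r^3/2$, $n\theta=r/2$ and $m\theta=1/(2r)$. Every item has the regular value function
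\[
v(q)=A\min\{1,\theta/q\}+\min\{T,1/q\}.
\]
By \eqref{eq:spa}, $\VCG_N\le m(A+N)$. Call a value \emph{top} if it equals $A+T$, and \emph{high} if it is at least $A+1/\theta$. These events have probabilities $1/T$ and $\theta$. The first $\lfloor n/2\rfloor$ bidders are \emph{pair bidders} and the rest are \emph{single bidders}. An item is \emph{open} for a bidder if no other bidder has top value for it.

\mech{\textbf{Pair-discount auction.} Each bidder takes her best option from the following menu. She buys when indifferent, and breaks ties among pairs in a fixed order.
\begin{enumerate}
\item Every bidder may buy any open items at price $A+T$ each.
\item A pair bidder $i$ may also buy one pair of items from a set $S_i$, at price $2A+4/\theta$. Item $j$ belongs to $S_i$ unless (a) another pair bidder values some pair containing $j$ at $2A+4/\theta$ or more, or (b) another bidder has a high value for $j$ and a top value for some item, possibly $j$.
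\item A single bidder may buy an open item $j$ at price $A+1/\theta$ if two conditions hold. No earlier single bidder has a high value for $j$, and $j$ would not be sold in a pair if her own bid were replaced by one with no top value.
\end{enumerate}}

The bid of a single bidder affects pair sales only through (b), so the last condition is well defined. Each menu depends only on the other bids. The auction is therefore deterministic, DSIC and ex post individually rational.

\emph{Feasibility.} An item bought under Rule 1 is offered to nobody else. Condition (a) prevents two pair sales from overlapping, and at most one bidder buys $j$ under Rule 3. Suppose that she does. If she has a top value, then (b) keeps $j$ out of all pairs. If she has none, then the last condition of Rule 3 says that $j$ is not sold in a pair.

\emph{Unsold items.} If exactly one bidder has top value for $j$, she buys it. If nobody has, consider the first single bidder with a high value for $j$. Provided she has no top value, either $j$ is sold in a pair or she buys it. Hence
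\[
A\cdot\Pr[j\text{ is unsold}]\le A\Big(\frac{n^2}{2T^2}+(1-\theta)^{n/2}+\frac mT\Big)\le15m+10r^3e^{-r/4}\sqrt{nm}=o(\sqrt{nm}).
\]

\emph{Payments.} Define a bidder's \emph{excess} as her payment minus $A$ for each item she receives. Fix the other bids. A single bidder's expected excess from an open item is exactly $1$, at either price. A pair bidder's excess is $T$ for each open item with top value, which again has mean $1$ per open item, plus a correction if she buys a pair. The correction is $4/\theta$, minus $T$ for each top value in the pair.

Let $k=|S_i|$. She buys a pair if exactly two items of $S_i$ are high and their values sum to at least $2A+4/\theta$. For independent uniform $U,U'$ we have $\Pr[1/U+1/U'\ge4]=\frac12+\frac{\ln3}8$, and truncation at $T\theta\ge3$ does not change this probability. The positive part of the correction therefore has mean at least
\[
\frac4\theta\binom k2\theta^2(1-\theta)^m\Big(\frac12+\frac{\ln3}8\Big)=\binom k2\theta\,\Big(2+\frac{\ln3}2-o(1)\Big).
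\]
If a pair is worth its price, both of its values are at least $A-T=9T$. Since $qv(q)\le A\theta+1$, a value is that large with probability at most $\theta'=(A\theta+1)/(9T)=(10/9+o(1))\theta$. So the negative part has mean at most $T\cdot k(k-1)\theta'/T=2\binom k2\theta'$. As $2+\frac{\ln3}2-\frac{20}9>\frac14$, the expected correction is at least $\binom k2\theta/4$.

Condition (a) excludes a given item from $S_i$ with probability at most $nm\theta'^2/2<0.16$. Condition (b) does so with probability at most $n(1+m\theta)/T=o(1)$. Each pair of items thus lies in $S_i$ with probability at least $1/2$, and $\E\binom k2\ge m^2/8$. Each item is open for each bidder with probability at least $1-n/T$. Altogether the revenue is at least
\[
mA-o(m\sqrt{nm})+nm\Big(1-\frac nT\Big)+\Big\lfloor\frac n2\Big\rfloor\frac{m^2\theta}{32}
=m\Big(A+n+\big(\tfrac1{128}-o(1)\big)\sqrt{nm}\Big).
\]
Comparing with $\VCG_N\le m(A+N)$ proves the theorem.
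\end{proof}

\subsection{The Whole Range}

\begin{corollary}
For all $n\ge1$ and $m\ge2$, both $\Cdet(n,m)$ and $C(n,m)$ are $\Theta\big(n\ln(1+\sqrt{m/n})\big)$. The competition complexity of unit-demand bidders is $\Theta(m+\sqrt{nm})$.
\end{corollary}

\begin{proof}
The upper bounds follow from Theorems~\ref{thm:all} and~\ref{thm:main}, together with $C^{\Feas}\le C+m-1$. For the lower bounds, fix a large constant $\rho_0$.

If $n\ge\rho_0m$, use Theorems~\ref{thm:dc} and~\ref{thm:det}. If $m\ge\rho_0n$, use Theorem~\ref{thm:main} for additive bidders. For unit-demand bidders in this range, let all values equal $1$. VCG then earns nothing with at most $m$ bidders, so more than $m-n$ extra bidders are needed.

In the remaining range, give value zero to all but $\lfloor n/\rho_0\rfloor$ items. If $n\ge2\rho_0$, the first case gives a lower bound of $\Omega(n)$. Otherwise $n$ and $m$ are bounded, and one uniformly distributed item shows that at least one extra bidder is needed.
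\end{proof}

\section{Discussion and Future Work}\label{sec:open}

When items far outnumber bidders, the competition complexity is now known up to rounding and $o(n)$. Equal-revenue items and a deterministic entry-fee auction are a worst case to this precision. The error term vanishes very slowly, so Theorem~\ref{thm:all} is the more useful bound for markets of moderate size.

The main remaining problem is the constant when $n/m\to\infty$. We have confined $C(n,m)/\sqrt{n(m-1)}$ to the interval $[0.54,0.724]$, but we do not know that it converges. Our upper bounds use only misreports that lower values. In the top-two auction a bidder is also indifferent to raising one value while lowering another, so a sharp bound may need flows that depend on the distribution. The constants for $m=\Theta(n)$, and for the DSIC benchmark with many bidders, are also open.

\appendix

\section{Unbounded Values}\label{app:trunc}

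Replacing $v_j$ by $\min\{v_j,T\}$ preserves regularity and does not increase $\VCG_N$. To finish the proof of Lemma~\ref{lem:red}, it suffices to show that the revenue of any BIC and BIR mechanism is approached by mechanisms for the truncated values as $T\to\infty$.

Call a type \emph{small} if all its values are below $T$, and let $\epsilon\to0$ be the probability that a type is not small. Fix one type $v_0$. By BIC, every interim payment of bidder $i$ is at least $-u_i(v_0)$. Form her menu from the null option and the closure of the interim options $(\pi_i(v),p_i(v))$ of her small types. This menu is compact. Assign each small type its original option, and every other truncated type its best option. Then multiply all options by $1-n^2\epsilon$. The resulting interim rule is BIC and BIR.

We now implement it. With probability $1-n^2\epsilon$, do the following.
\begin{itemize}
\item If all bidders are small, run the original allocation rule.
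\item If exactly one bidder is not small, give her the unscaled lottery of her option.
\item Otherwise allocate nothing.
\end{itemize}
Every interim allocation probability is then at most its target, and falls short by at most $n\epsilon$. With the remaining probability $n^2\epsilon$, select a bidder uniformly at random and give her each item with the probability that makes up her shortfall.

The revenue is at least $(1-n^2\epsilon)\sum_i\big(\E[p_i\,\I[\text{$i$ is small}]]-\epsilon\,u_i(v_0)\big)$. Payments are bounded below, so this tends to the original revenue by monotone convergence.

\section{Missing Proofs of Sections~\ref{sec:all} and~\ref{sec:main}}\label{app:claims}

\begin{proof}[Proof of Claim~\ref{clm:calc}]
Denote the left side by $I$. Squaring $\ell/t\ge1+t/2+t^2/3+t^3/4$ gives $\ell^2/t^2\ge(1+t)(1+t^2/2)$.

If $z\ge t$, the integrand vanishes beyond $t/z$, and
\[
I=\frac{t^2(1-z)^2(1+2z)}{6z^2(1-t)}=\frac{z^{-2}-1}6\cdot\frac{t^2}{1-t}\Big(1-\frac{2z^2}{1+z}\Big).
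\]
The last factor decreases in $z$. Its product with $t^2/(1-t)$ is therefore at most its value at $z=t$, which is $t^2(1+2t)/(1+t)\le t^2(1+t)\le\ell^2$.

If $z<t$, put $\zeta=z/t$. Then $I=(1+t)/2-\zeta(1+t+t^2)/3$. Since $\zeta^{-2}\ge3-2\zeta$, it suffices to show that
\[
\frac{1+t}2-\zeta\,\frac{1+t+t^2}3\le\frac{\ell^2}{6t^2}\,(3-2\zeta-t^2)\qquad\text{for }0\le\zeta\le1 .
\]
Both sides are affine in $\zeta$. At $\zeta=1$ this is the case $z=t$ above. At $\zeta=0$ it follows from $(1+t^2/2)(1-t^2/3)\ge1$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:lr}]
Assume $a>0$. The expectation equals the probability that $\sum_{k\ne j}\ln h(q_k)\le\ln(1/a)$ when the $q_k$ are independent with density $h$. We bound the mean and variance of this sum. Note that $\mu g\le1$, and that
\[
\int(\mu g)^2\le\frac{\mu^2}{\sigma L'^2}\le\frac{(1+\ln K)^2}{mL'^2}=o(1/m).
\]
Use $h\ln h-h+1\le(h-1)^2$ on $[\sigma,1]$, and substitute $y=\kappa/r$ on $(\delta,\sigma)$. This gives
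\[
0\le\int h\ln h=\int(h\ln h-h+1)\le\delta+\kappa\int_0^\infty\frac{1-e^{-y}(1+y)}{y^2}\,dy+\int(\mu g)^2=\frac{K+o(1)}m ,
\]
since the integral in $y$ equals $1$. Similarly,
\[
\int h\,(\ln h)^2\le\kappa\int_0^\infty e^{-y}dy+2\int(\mu g)^2=\frac{K+o(1)}m .
\]
So the sum has mean and variance at most $K+o(1)$. On the other hand,
\[
\ln(1/a)\ge\ln L'-\ln(1+3\ln K)=\Lambda-O(\ln\ln\Lambda),
\]
which exceeds the mean by at least $\Lambda^{2/3}/2$ for large $\rho$. By Chebyshev's inequality, the sum exceeds $\ln(1/a)$ with probability $O(\Lambda/\Lambda^{4/3})=O(\Lambda^{-1/3})$.
\end{proof}

\end{document}
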